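# Exact Peak Patterns and Their Dispersion Relation in Vibrated Granular Layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve a continuum model of a vibrated two-dimensional (2D) granular layer for standing peak patterns of finite amplitude. The grains fly free of stress and are close packed when they strike the plate. For deep layers we find all period-two patterns in closed form. For every finite height we prove that patterns of every admissible steepness exist, and that all of them obey a dispersion relation with explicit bounds. The bifurcation is subcritical at all amplitudes, and the wavelength of thin layers follows the square root of the height up to a bounded factor. We discuss the roles of acceleration and cell size and compare with simulations and with gravity waves.

PACS: 45.70.Qj, 47.20.-k, 47.54.-r

&nbsp;

Shaking a layer of dry grains is one of the simplest ways to make it behave like a fluid. Above a threshold acceleration the surface forms standing waves at half the driving frequency, both in 3D [1] and in 2D cells [2]. Luding, Clément, Rajchenbach and Duran [3] obtained the 2D peak patterns in event driven simulations and found a wavelength modulated by the acceleration and the cell width. The scatter of their data left open both the dispersion relation and its dependence on the layer height. Later experiments gave an accurate empirical law [4], and the patterns have been reproduced numerically with particles [5] and with continuum equations [6–8].

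The analytical dispersion relations known to us are linear. Eggers and Riecke [9] derived one for a thin layer driven by instantaneous impacts, and Bizon, Shattuck and Swift [10] analysed the stability of a bouncing viscous fluid. The observed waves, however, are strongly peaked and appear subcritically [4]. In Ref. [9] finite amplitudes were treated numerically, and the transition was supercritical unless amplitude dependent friction was added. For impulsively forced liquids there is a weakly nonlinear theory [11]. Here we treat a bouncing, cohesionless layer with no expansion in amplitude or height. We prove that peak patterns exist and derive their nonlinear dispersion relation.

The model is a 2D continuum whose density cannot exceed a close packing value $\rho_m$. Below $\rho_m$ it carries no stress, and at $\rho_m$ it supports a non-negative pressure. This is the constrained pressureless gas of Ref. [12]. The close packed flat layer has height $h$. The plate moves as $A\sin\omega t$, with $f=\omega/2\pi=1/T$ and $\Gamma=A\omega^2/g$.

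We consider the locked regime, in which the bottom of the layer behaves as a completely inelastic ball that strikes the plate once per period and leaves at once. That orbit exists and is stable for $\sqrt{1+\pi^2}<\Gamma<\sqrt{4+\pi^2}$, i.e. $3.30<\Gamma<3.72$ [9,13]. The window contains the value $\Gamma=3.6$ used for most runs of Ref. [3]. We measure heights from the point of impact. In flight a grain at $\mathbf r=(X,Z)$ obeys

$$\ddot{\mathbf r}=-g\,\mathbf e_z-B\,(\dot{\mathbf r}-V\mathbf e_z),\tag{1}$$

where $V$ is the mean vertical velocity and $B\ge0$ is a bulk friction rate, as in Ref. [9]. At each impact the layer lies on the plate, is close packed throughout, and undergoes the velocity jump

$$[\dot{\mathbf r}]=-\nabla\Pi/\rho_m,\qquad \Pi\ge0,\qquad \Pi=0\ \text{on the free surface}.\tag{2}$$

Close packing at impact is our closure assumption. It takes the place of an energy equation for the dilation, and we do not derive it from hard sphere dynamics.

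We look for smooth, horizontally periodic states of period $2T$, with the centre of mass at the same height at all impacts. Each grain then lands alternately at two points $\mathbf r_\pm=\mathbf m\pm\boldsymbol\delta$. During the flight from $\mathbf r_+$ to $\mathbf r_-$, Eq. (1) gives

$$\mathbf r=\mathbf m+s(t)\,\boldsymbol\delta+\tfrac12 g\,t(T-t)\,\mathbf e_z,\qquad s(t)=1-2\,\frac{1-e^{-Bt}}{1-e^{-BT}},$$

and $s$ changes sign on the return flight. The velocity jump at $\mathbf r_\pm$ is therefore $gT(\mathbf e_z\mp\kappa\boldsymbol\delta)$, where

$$\kappa=\frac{2B}{gT}\coth\frac{BT}{2}\ \ge\ \frac{4f^2}{g},\tag{3}$$

with equality for $B=0$. Writing $\Pi=\rho_m gT P_\pm$, Eq. (2) becomes $\nabla P_\pm=-\mathbf e_z\pm\kappa\boldsymbol\delta$, with the gradient taken in $\mathbf r_\pm$.

We label the grains by $\mathbf m=(x,z)$, their position in the midway configuration $s=0$. Since $dP_+=-dZ_++\kappa\boldsymbol\delta\cdot(d\mathbf m+d\boldsymbol\delta)$, the form $\boldsymbol\delta\cdot d\mathbf m$ is exact, so $\boldsymbol\delta=\nabla\phi$. Both landings have density $\rho_m$, so $\det(1+D^2\phi)=\det(1-D^2\phi)$, which is $\Delta\phi=0$. The use of midpoints to linearize an area preserving gradient map goes back to Lewy [14]. Straight flights between shapes of equal density are familiar in optimal transport [15].

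With a suitable additive constant in $\phi$, integration gives

$$P_\pm=z_0-z+\tfrac{\kappa}{2}|\nabla\phi|^2\pm(\kappa\phi-\phi_z),\tag{4}$$

where $z_0$ is a constant. Both $P_+$ and $P_-$ vanish on the midway surface $z=\eta(x)$, and $z\pm\phi_z=0$ on the plate. The full nonlinear problem is thus

$$\begin{aligned}&\Delta\phi=0\ \text{ for }0<z<\eta(x),\qquad \phi_z=0\ \text{ on }z=0,\\ &\phi_z=\kappa\phi\quad\text{and}\quad z-\tfrac{\kappa}{2}|\nabla\phi|^2=z_0\ \text{ on }z=\eta(x).\end{aligned}\tag{5}$$

Let $W(\zeta)$ be the analytic function of $\zeta=x+iz$ with real part $\phi$. We define the amplitude $a=\max|\nabla\phi|$ and the steepness $q=\max|W''|$. The map $\mathbf m\mapsto\mathbf m+s\nabla\phi$ has Jacobian $1-s^2|W''|^2$, so admissible states have $q<1$. The density in flight is then

$$\rho=\rho_m\,\frac{1-|W''|^2}{1-s^2|W''|^2}\le\rho_m .\tag{6}$$

The layer dilates and recompacts, and it never needs a stress between impacts.

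A *peak pattern* of wavelength $\lambda=2\pi/k$ is a smooth solution of (5) with $\phi\not\equiv0$ and $q<1$ that has one peak per wavelength. Precisely, $\phi$ and $\eta$ are even in $x$, a shift by $\lambda/2$ reverses $\phi$ and preserves $\eta$, and $\phi_x\le0$ for $0\le x\le\lambda/2$. Peaks and valleys then exchange places at every impact, as seen in Refs. [2,3]. Let $\lambda_0=2\pi/k_0$ be defined by $k_0\tanh k_0h=\kappa$. Our results are as follows.

**(A)** *In an infinitely deep layer, with $\nabla\phi\to0$ at depth, the only non-flat period-two states are, up to translations,*

$$X=x-s\,a\,e^{kz}\sin kx,\qquad Z=z+s\,a\,e^{kz}\cos kx,\qquad z\le0,\tag{7}$$

*in the falling frame, with $k=\kappa$ and $0<ka<1$. For $B=0$ the wavelength is $\pi g/(2f^2)$ at every amplitude.*

**(B)** *In a layer of finite height, every peak pattern is a motion without interpenetration and with $\Pi\ge0$. It obeys*

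$$\kappa=k\tanh(kh_e),\qquad h<h_e<\min\{6h,\ h+\kappa a^2\},\tag{8}$$

*and consequently*

$$\lambda_0<\lambda<\min\{\sqrt6\,\lambda_0,\ 2\pi/\kappa\}.\tag{9}$$

**(C)** *For every $k$ and $h$, with $\kappa$ as parameter, a connected family of peak patterns branches off the flat layer. On this family $q$ takes every value in $(0,1)$.*

**(D)** *For every $h$ and $\kappa$ there is $\lambda_1>\lambda_0$ such that each wavelength in $(\lambda_0,\lambda_1)$ is realized by a peak pattern.*

By Eq. (6), the family in (C) continues until the midway density drops to zero somewhere, which is the limit of the model itself.

To prove (A), note that $E=\kappa\phi-\phi_z$ is harmonic, bounded, and zero on the surface, so it vanishes identically. Hence $\phi$ is a translate of a multiple of $e^{\kappa z}\cos\kappa x$. Now $|\nabla\phi|$ depends only on $z$, so the last condition in (5) makes $\eta$ constant. Setting $\eta=0$ gives Eq. (7), with $q=ka$. Conversely, these functions solve (5), and

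$$P_\pm=-z-\tfrac12ka^2(1-e^{2kz})\ge0 .$$

At landing the surface is a trochoid, and its peaks become cusps as $ka\to1$. The shape and the pressure are those of Gerstner's travelling wave [16]. Here the grains cross Gerstner's circles along diameters, which produces a standing wave with a different dispersion relation.

We turn to (B) and choose units with $k=1$. The tools are the strong maximum principle and Hopf's boundary lemma. Points of the plate count as interior points after even reflection in $z=0$.

*(i) Bound on the amplitude.* The harmonic function $\phi_x$ is negative for $0<x<\pi$ below the surface. Hopf's lemma gives $\phi_{zz}=-\phi_{xx}>0$ on the axis $x=0$ below the surface. Therefore $b=\phi_z(0,\eta(0))$ is positive.

In the cell $|x|<\pi/2$, the harmonic function $E=\kappa\phi-\phi_z$ vanishes on the top and sides and is positive on the plate. Hopf's lemma at the top of the axis gives $E_z<0$, that is,

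$$0<\kappa b<-\phi_{xx}(0,\eta(0))\le q .\tag{10}$$

At any surface point with $\eta'=0$, differentiating the two surface conditions yields

$$\phi_{xz}=\kappa\phi_x,\qquad \phi_x\,(\phi_{xx}+\kappa\phi_z)=0 .\tag{11}$$

If $0<x<\pi$, then $\phi_x\ne0$ at such a point. Otherwise $\phi_x$ would have a boundary maximum with zero normal derivative.

The maximum of $|\nabla\phi|$ lies on the surface, and by (5) it lies where $\eta$ is largest. If that point is $x=0$ modulo $\pi$, then $a=b$ and Eq. (10) applies. If not, Eq. (11) gives $|W''|=\kappa a$ there. In both cases

$$\kappa a\le q<1 .\tag{12}$$

*(ii) Shape and admissibility.* Along the surface $dP_\pm=0$, so

$$(1\mp\kappa\phi_z)\,dZ_\pm=\pm\kappa\phi_x\,dX_\pm .\tag{13}$$

The tangent $(dX_\pm,dZ_\pm)$ is non-zero because $q<1$. By Eq. (12), $dX_\pm$ then never vanishes, and periodicity makes it positive for $dx>0$.

If $\phi_x=0$ at a surface point with $0<x<\pi$, then $dZ_+=dZ_-=0$ and so $\eta'=0$, which was excluded in (i). Thus, up to and including the surface,

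$$\phi_x<0\ \text{ for }0<x<\pi,\qquad \phi_{xx}<0\ \text{ for }x=0 .\tag{14}$$

On $(0,\pi)$, $Z_+$ decreases and $Z_-$ increases. The surface value $\phi=(Z_+-Z_-)/2\kappa$ therefore decreases through its zero at $\pi/2$, and $\phi>0$ in the cell.

For $|s|\le1$, the horizontal component of the surface tangent is linear in $s$ and positive at $s=\pm1$. The surface is therefore a graph throughout the flight. It stays above the bottom because $|\phi_z|\le qz$, and the bottom is mapped monotonically onto itself. Since the Jacobian is positive, the motion is one-to-one. Finally, $\partial P_\pm/\partial Z=-1\pm\kappa\phi_z<0$, so the pressure impulse is positive below the surface.

*(iii) Comparison with the flat layer.* By Eq. (14), $R=\phi/(\cosh z\cos x)$ is positive and continuously differentiable on the closed cell. On the surface it satisfies $R_z=(\kappa-\tanh\eta)R$.

Suppose an extreme value $R_0$ is attained below the surface. The harmonic function $\phi-R_0\cosh z\cos x$ has one sign. It vanishes either at an interior point, or at a side point together with its normal derivative. It is then identically zero.

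Both extreme values are thus attained on the surface, where $R_z\ge0$ at the maximum and $R_z\le0$ at the minimum. It follows that

$$\kappa=\tanh h_e\quad\text{with}\quad \min\eta\le h_e\le\max\eta .$$

*(iv) The effective height.* Integrate $\partial P_+/\partial Z=-1+\kappa\phi_z$ over one wavelength of the landed layer, whose area is $2\pi h$. The term in $\phi_z$ drops out by symmetry, so $h$ is the mean of $P_+$ along the plate. There $dX_+=(1+\phi_{xx})\,dx$, and Eq. (4) gives

$$h=z_0-\tfrac{\kappa}{2}\langle\phi_x^2\rangle ,\tag{15}$$

where the brackets denote the average over $x$ at $z=0$. With $z_0\le\eta\le z_0+\kappa a^2/2$, this proves $h<h_e<h+\kappa a^2$.

For the remaining bound, put $\phi_0=\phi(0,0)$. On the plate $|\phi_{xx}|<1$ implies

$$\phi_x^2\le2(\phi_0-|\phi|),\qquad \langle\phi_x^2\rangle=-\langle\phi\,\phi_{xx}\rangle\le\langle|\phi|\rangle .$$

Together these give $\langle\phi_x^2\rangle\le2\phi_0/3$. Since $P_-\ge0$ at the origin, $\kappa\phi_0\le z_0$, and Eq. (15) yields $z_0\le3h/2$.

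On the axis $b<\eta(0)$ and $\eta(0)=z_0+\kappa b^2/2<z_0+b/2$, so $\eta(0)<2z_0$. The midway height $\eta=(Z_++Z_-)/2$ is at most the peak height $\eta(0)+b$. Hence $\max\eta<4z_0\le6h$, which completes Eq. (8).

Restoring units, $k\tanh kh<\kappa<k$ gives $\lambda_0<\lambda<2\pi/\kappa$. If $k\le k_0/\sqrt6$, concavity of $\tanh$ would give $k\tanh 6kh\le k_0\tanh k_0h=\kappa$, contrary to Eq. (8). This proves (9) and completes (B).

For (C) we follow the strategy used for steady water waves, namely global bifurcation controlled by a sign property [17]. We again set $k=1$ and take $0<\kappa<1$. The step particular to our problem is that $F=\kappa W-iW'$ is purely imaginary on the surface. This turns (5) into a fixed point equation that gains a derivative.

*(v) Fixed point form.* The unknowns are two even functions of Hölder class $C^{2,\alpha}$,

$$y(\xi)=\ell+\sum_{n\ge2\text{ even}}y_n\cos n\xi>0,\qquad \sigma(\xi)=\sum_{n\ge1\text{ odd}}\sigma_n\cos n\xi .$$

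They will be the surface height and the value of $\phi$ on the plate, in a conformal coordinate. On the strip $0\le\operatorname{Im}u\le\ell$, with $\xi=\operatorname{Re}u$, define

$$\zeta(u)=u+\sum y_n\frac{\sin nu}{\sinh n\ell},\qquad F(u)=i\kappa\sum\sigma_n\frac{\sin n(u-i\ell)}{\sinh n\ell}.$$

On the top of the strip, $\operatorname{Im}\zeta=y$ and $\operatorname{Re}F=0$. On the bottom, $\zeta$ is real and $F=\kappa(\sigma+i\mathcal C\sigma)$, where $\mathcal C\sigma=\sum\sigma_n\coth(n\ell)\sin n\xi$.

From here on, primes on $\zeta$, $F$ and $p$ mean $d/du$. The equation $p'+i\kappa\zeta'p=iF'$ has exactly one solution with $p(u+\pi)=-p(u)$, namely

$$p=Ne^{-i\kappa\zeta},\qquad N(u)=\frac{-i}{1+e^{i\pi\kappa}}\int_u^{u+\pi}F'e^{i\kappa\zeta}\,du .\tag{16}$$

Uniqueness also gives $p(-\bar u)=-\overline{p(u)}$, so $|N|$ is even and $\pi$-periodic in $\xi$. Let $Y$ be the inverse of $Y\mapsto Ye^{-Y}$ on $[0,1)$. We impose

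$$\sigma=-\kappa\,\partial_\xi^{-1}(\zeta'\,\mathcal C\sigma),\qquad y=z_0+\frac1{2\kappa}\,Y\!\left(\kappa^2e^{2\kappa z_0}|N|^2\right).\tag{17}$$

Here $\zeta'$ is taken on the bottom and $N$ on the top, and $\partial_\xi^{-1}$ is the antiperiodic primitive. The constant $z_0$ is $h$ plus the $\xi$-average of $\tfrac12\kappa^3\zeta'(\mathcal C\sigma)^2$ along the bottom.

A solution of (17) with $|p'|<|\zeta'|$ on the closed strip solves (5), for the following reasons. The function $W=(F+ip)/\kappa$ satisfies $dW/d\zeta=p$, and $\operatorname{Re}F=0$ is the condition $\phi_z=\kappa\phi$. By the first equation in (17), the real function $-\kappa\,\mathcal C\sigma$ solves the differential equation for $p$ on the bottom. It therefore equals $p$ there, so $\phi_z=0$ and $\phi=\sigma$. The second equation says that $y-z_0=\kappa|p|^2/2$ and $\kappa^2|p|^2=Y<1$ on the top.

The image of the top is thus a level curve of $z-\kappa|\nabla\phi|^2/2$, whose $z$-derivative is at least $1-\kappa aq>0$. It is a graph with

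$$|\eta'|\le\frac{\kappa aq}{1-\kappa aq},\tag{18}$$

and $\zeta$ maps the strip conformally onto the region beneath it. Equation (15) shows that the layer has the prescribed height $h$.

*(vi) The branch.* Write (17) as $U=\mathcal K(\kappa,U)$, with $U=(y-h,\sigma)$. Let $O_\epsilon$ be the bounded open set on which $\epsilon<\kappa<1-\epsilon$, $\|U\|<1/\epsilon$, $y>\epsilon$, $|p'|+\epsilon<|\zeta'|$, and the argument of $Y$ is below $1/e-\epsilon$.

On the top, $F$ is real analytic, and conjugation is bounded on Hölder spaces. Equation (16) therefore makes $N$ one derivative smoother than $y$. The first equation in (17) also gains a derivative. Hence $\mathcal K$ is continuous and compact on $\overline{O_\epsilon}$.

Moreover $\mathcal K=\kappa\mathcal LU+o(\|U\|)$, where $\mathcal L$ annihilates $y-h$ and multiplies $\sigma_n$ by $\coth(nh)/n$. The characteristic values $\kappa_n=n\tanh nh$ are simple.

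Rabinowitz's theorem [18] applies to a compact map of this form at a characteristic value of odd multiplicity. It states that the component of $(\kappa_1,0)$ in the closure of the non-trivial solutions either meets $\partial O_\epsilon$ or contains another point $(\kappa_n,0)$.

Along non-trivial solutions tending to $(\kappa_n,0)$, the function $\phi/\|\sigma\|$ converges in $C^2$, after passing to a subsequence, to a non-zero multiple of $\cosh nz\cos nx$. Up to the sign of $\phi$, such solutions are eventually peak patterns if $n=1$, and they are not if $n>1$.

Among non-trivial solutions, being a peak pattern is a closed condition by definition. It is an open condition by Eq. (14). The component therefore consists of $(\kappa_1,0)$ and of peak patterns, up to sign, and it must meet $\partial O_\epsilon$ for every small $\epsilon$.

*(vii) Compactness.* Suppose $q\le q_0<1$ on all these components. By the proof of (B),

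$$\tanh h<\kappa<\tanh6h,\qquad h<y<6h,\qquad Y\le q_0^2,\qquad |\sigma|\le a/\kappa\le q_0/\kappa^2 .$$

All derivatives of $F$ are then bounded on the top. Since $|e^{i\kappa\zeta}|\le1$, $N$ is uniformly Lipschitz there, and so is $y$. Iterating (16) and (17) bounds every derivative of $y$. Next, $\sigma'=\zeta'\phi_x$ is bounded, and the first equation in (17) bounds the higher derivatives of $\sigma$.

It remains to keep $|\zeta'|$ away from zero. By Eqs. (12) and (18), $|\operatorname{Im}\zeta'|\le C\operatorname{Re}\zeta'$ on the boundary, and hence in the strip, with $C$ depending only on $q_0$. This survives in any limit of solutions. The mean of $\operatorname{Re}\zeta'$ is one, so in the limit $\zeta'$ could vanish only on the top.

At such a zero, $\operatorname{Re}\zeta'$ has a minimum, so its tangential derivative vanishes. By the inequality, that of $\operatorname{Im}\zeta'$ vanishes too. The Cauchy–Riemann equations then make the normal derivative of $\operatorname{Re}\zeta'$ zero, contrary to Hopf's lemma.

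Thus, for small $\epsilon$, the component cannot reach $\partial O_\epsilon$, which contradicts (vi). Hence $\sup q=1$, and (C) follows by connectedness.

The bounds in (vii) are uniform for $kh$ in compact intervals, and this gives (D). For each $k$ near $k_0$, choose a pattern with $q=1/2$ on the branch, and call its parameter $\tilde\kappa(k)$. As $k\to k_0$, any limit of these is a peak pattern, so (B) gives $\liminf\tilde\kappa(k)>\kappa$. For $k$ slightly below $k_0$, the branch therefore runs from $k\tanh kh<\kappa$ to $\tilde\kappa(k)>\kappa$. It passes through the given value $\kappa$, which proves (D).

We now compare these results with earlier findings. For the flat layer, the multipliers $\mu$ of a surface mode satisfy

$$\mu^2-\Big[1+e^{-BT}-\frac{gT}{B}(1-e^{-BT})\,k\tanh kh\Big]\mu+e^{-BT}=0 .$$

The thin layer limit of this equation is contained in Ref. [9]. The mode grows exactly when $k\tanh kh>\kappa$, i.e. $\lambda<\lambda_0$. By Eq. (9), every peak pattern has a wavelength at which the flat layer is linearly stable. The bifurcation is thus subcritical, at every height and without any amplitude dependent friction.

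Near the flat state, $\phi=\varepsilon\cosh z\cos x$ to leading order (with $k=1$), and Eqs. (5) and (15) give

$$\eta=h+\tfrac14\kappa\varepsilon^2\,(1+2\sinh^2h+2\sin^2x)+o(\varepsilon^2).$$

Projecting $\phi_z=\kappa\phi$ on $\cos x$, and using $a\simeq\varepsilon\cosh h$, we obtain

$$h_e=h+\tfrac18\kappa a^2\,(3+\tanh^2kh)+o(a^2).$$

At any amplitude the peaks are sharper than the valleys. The height difference between them is $2b$, and Eqs. (10) and (13) show that their curvatures differ by a factor larger than $[(1+\kappa b)/(1-\kappa b)]^2$.

In the variables used in Ref. [3] to test the gravity wave law $\omega^2/(4gk)=\tanh kh$, Eq. (8) reads

$$\frac{\omega^2}{4gk}=\frac{\pi^2\tanh(BT/2)}{2BT}\,\tanh(kh_e).\tag{19}$$

The hyperbolic tangent arises although the medium supports no free waves. The prefactor is $\pi^2/4$ without friction and equals one only for $BT\approx4.9$.

For thin layers, $\lambda_0\simeq2\pi\sqrt{h/\kappa}$. Equation (9) then establishes, up to a bounded factor and at all amplitudes, the square root dependence on height that was fitted in Ref. [2] and could not be extracted in Ref. [3].

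Friction is needed for the magnitude of the wavelength. For six layers of 1.5 mm beads ($h=7.8$ mm) at 10 Hz, $B=0$ gives $\lambda_0=82$ mm, whereas the fit of Ref. [2] gives 43 mm. Bringing $\lambda_0$ down to this value takes $BT\approx5.7$.

The acceleration does not appear in Eq. (5). At fixed $B$, the set of patterns is the same throughout the locked window. The cell width $L$ enters because a pattern fits between smooth side walls when $\lambda=2L/n$ for an integer $n$. By (B) and (D), the number of wavelengths so realized lies, for large $L$, between two positive multiples of $L$. Within the model, a change of wavelength with $\Gamma$ in this window can only be a switch between these coexisting states. This is a possible origin of the cell dependent modulation found in Ref. [3], but we have not proved that it is the mechanism at work in the simulations.

To summarize, we have reduced the period-two motions of a bouncing cohesionless layer to the free boundary problem (5). We solved it completely for deep layers. For every finite height we proved that peak patterns of all admissible steepnesses exist and obey the dispersion relation (8).

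These statements are exact for the model (1), (2), and the model has limits. The friction $B$ is a free parameter. Contact phases, impacts of finite duration and arches under the layer are absent. We have not shown that the patterns are stable, and the selection of one wavelength requires a damping of short waves such as that of Refs. [9,10]. Also, Eqs. (3) and (9) imply $\lambda<\pi g/(2f^2)$ for every $B$, so these patterns cannot account for the saturation of the wavelength at high frequency. This agrees with Ref. [4], where that regime is attributed to a loss of grain mobility.

We close with a remark on energy. It was pointed out in Ref. [3] that a patterned layer is not a completely inelastic block, and here this can be made quantitative. Per unit mass and in the frame of the plate, each impact removes $(gT)^2/2$ from the centre of mass motion. The jump in $\dot s$ shows that the wave gains the fraction $\kappa^2\,\overline{|\nabla\phi|^2}\,\tanh(BT/2)$ of this energy, where the bar is the mass average. By Eq. (12) the fraction is below $q^2$, so every impact remains dissipative while it sustains the wave. Deriving the close packing condition and the value of $B$ from the collisions of the grains is an open problem.

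&nbsp;

[1] F. Melo, P. Umbanhowar, and H. L. Swinney, Phys. Rev. Lett. **72**, 172 (1994).

[2] E. Clément, L. Vanel, J. Rajchenbach, and J. Duran, Phys. Rev. E **53**, 2972 (1996).

[3] S. Luding, E. Clément, J. Rajchenbach, and J. Duran, Europhys. Lett. **36**, 247 (1996).

[4] P. B. Umbanhowar and H. L. Swinney, Physica A **288**, 344 (2000).

[5] C. Bizon, M. D. Shattuck, J. B. Swift, W. D. McCormick, and H. L. Swinney, Phys. Rev. Lett. **80**, 57 (1998).

[6] J. Bougie, J. Kreft, J. B. Swift, and H. L. Swinney, Phys. Rev. E **71**, 021301 (2005).

[7] J. A. Carrillo, T. Pöschel, and C. Salueña, J. Fluid Mech. **597**, 119 (2008).

[8] B. Chandra, S. Dunatunga, and K. Kamrin, arXiv:2604.21448 (2026).

[9] J. Eggers and H. Riecke, Phys. Rev. E **59**, 4476 (1999).

[10] C. Bizon, M. D. Shattuck, and J. B. Swift, Phys. Rev. E **60**, 7210 (1999).

[11] A. Catllá, J. Porter, and M. Silber, Phys. Rev. E **72**, 056212 (2005).

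[12] F. Bouchut, Y. Brenier, J. Cortes, and J.-F. Ripoll, J. Nonlinear Sci. **10**, 171 (2000).

[13] A. Mehta and J. M. Luck, Phys. Rev. Lett. **65**, 393 (1990).

[14] H. Lewy, Trans. Amer. Math. Soc. **41**, 365 (1937).

[15] R. J. McCann, Adv. Math. **128**, 153 (1997); J.-G. Liu, R. L. Pego, and D. Slepčev, arXiv:1604.03387.

[16] F. Gerstner, Ann. Phys. **32**, 412 (1809).

[17] G. Keady and J. Norbury, Math. Proc. Camb. Phil. Soc. **83**, 137 (1978); A. Constantin and W. Strauss, Comm. Pure Appl. Math. **57**, 481 (2004).

[18] P. H. Rabinowitz, J. Funct. Anal. **7**, 487 (1971), Theorem 1.3 and Corollary 1.12.
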